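\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\As}{\mathsf{A}^{\mathrm{s}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\GMor}{\mathsf{GMor}}
\newcommand{\LTensor}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prj}{Prj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Cone}{Cone}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

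\title[Symmetric Auslander categories by truncation]
{Symmetric Auslander categories by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen and Kato proved that the symmetric Auslander category of
a ring $R$, taken modulo bounded complexes of projective modules, is
equivalent to the stable category of Gorenstein projective
homomorphisms,
\[
  \underline{\GMor}(R) \simeq \As(R) / \Kb(\Prj R).
\]
Their argument, which follows Iyama, Kato, and Miyachi, compares two
triangles of recollements.

We give a direct proof.  The equivalence is realised as a hard
truncation relative to a subcomplex, and its effect on morphisms is
read off from two short exact sequences of $\Hom$ complexes.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Let $R$ be a ring.  A complex $U$ of projective $R$-modules is totally
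acyclic if $U$ and all the complexes $\Hom_R(U,Q)$ with $Q$ projective
are exact.  The cycle modules of such complexes are the Gorenstein
projective modules.

The symmetric Auslander category $\As(R)$ of J\o rgensen and Kato
\cite{JK} is a full subcategory of the homotopy category
$\sK(\Prj R)$.  Up to isomorphism, its objects are the complexes which
agree with one totally acyclic complex far to the left, and with a
possibly different one far to the right.  Write $\Mor(R)$ for the
abelian category whose objects are the homomorphisms of $R$-modules,
and $\underline{\GMor}(R)$ for the stable category of its Gorenstein
projective objects.  The purpose of this note is to give a short proof
of the main theorem of \cite{JK}.

\begin{TheoremA}
The subcategory $\As(R)$ of $\sK(\Prj R)$ is triangulated, and splicing
complete resolutions defines a triangulated equivalence
\[
  \underline{P} : \underline{\GMor}(R)
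  \stackrel{\simeq}{\longrightarrow} \As(R) / \Kb(\Prj R).
\]
\end{TheoremA}

In \cite{JK} the ring is commutative noetherian with a dualizing
complex, and the working definition of $\As(R)$ is phrased in terms of
the Auslander and Bass categories.  We verify that the two definitions
agree and that $\underline{P}$ is the functor considered there, so
\cite[thm.\ 3.12]{JK} is recovered in full.

\medskip
\noindent
{\em Background on the equivalence. }
The model for Theorem A is Buchweitz's description of the singularity
category of a Gorenstein ring \cite[thm.\ 4.4.1]{B}, which concerns
complexes with only one infinite tail.  See \cite{KV} and \cite{IY} for
more general results of this kind.

The passage to two tails is due to Iyama, Kato, and Miyachi
\cite{IKM}.  They treated Iwanaga--Gorenstein rings, and also Frobenius
categories \cite[sec.\ 6]{IKM}, so we claim no novelty for the absence
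of hypotheses on $R$.  Their method, which is also that of \cite{JK},
is to construct three stable t-structures on each side, to show that
$\underline{P}$ is triangulated and respects them, to prove that it is
an equivalence on one of the pieces, and then to apply a gluing
theorem.  In \cite{JK} the t-structures on $\As(R)/\Kb(\Prj R)$ are
obtained from the theory of Iyengar and Krause \cite{IK}, and the
results on $\underline{P}$ and on gluing are quoted from \cite{IKM}.
The construction of the t-structures was later put in a general
framework in \cite{JK2}.  We know of no earlier proof of Theorem A by
another method.

\medskip
\noindent
{\em Truncation relative to a subcomplex. }
A totally acyclic complex in $\Mor(R)$ is just an inclusion
$\pi = (X \subseteq Y)$ of totally acyclic complexes with totally
acyclic quotient.  For each integer $n$ it determines a subcomplex
of $Y$,
\[
  F_n\pi = (\; \cdots \rightarrow X^{n-1} \rightarrow X^n
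  \rightarrow Y^{n+1} \rightarrow Y^{n+2} \rightarrow \cdots \;).
\]
This is the spliced complex of \cite{IKM}.  In the present form it
involves no choices, and it commutes with suspensions and mapping
cones up to a change of $n$, which is invisible modulo bounded
complexes.  So $F_0$ gives a triangulated functor.

The point is now to splice the source further to the right than the
target.  We show that, in the respective homotopy categories,
\[
  \Hom(\pi,\pi') \cong \Hom(F_n\pi,F_0\pi')
  \quad \mbox{for each } n \geq 1.
\]
The direct limit of the right hand side is the group of morphisms in
the Verdier quotient, so the functor is fully faithful.  Its image is
then found by cutting a complex into its two tails.  No t-structures,
adjoint functors, or gluing theorems are needed, and the fact that
$\As(R)$ is triangulated comes out as a consequence.

Two further ingredients are borrowed.  The description of totally
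acyclic complexes in $\Mor(R)$ is from \cite{JK}, and we include its
short proof.  Computing morphisms in a singularity category as a direct
limit along truncations or syzygies is an idea which goes back to
\cite{B} and \cite{KV}; see \cite{C} for a recent account.

Section \ref{sec:background} collects standard facts about complexes.
Section \ref{sec:As} defines $\As(R)$ and compares the definition with
that of \cite{JK} (Proposition \ref{pro:comparison}).  Section
\ref{sec:pairs}, which does not depend on this comparison, proves
Theorem A (Theorem \ref{thm:main}).

\section{Background}
\label{sec:background}

This section fixes notation and records the general facts on which the
proof rests.

\begin{Setup}
The ring $R$ is arbitrary unless we say otherwise, and it is dropped
from the names of categories.  We write $\sK = \sK(\Prj R)$, and $\Kb$
for the full subcategory of objects isomorphic to bounded complexes.

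Differentials raise degrees.  A complex $C$ is left-bounded if $C^i=0$
for $i \ll 0$, and right-bounded if $C^i = 0$ for $i \gg 0$.  Its hard
truncations are the subcomplex $C^{>n}$ and the quotient
$C^{\leq n} = C/C^{>n}$.  Between complexes, $\Hom_R$ and
$\Hom_{\Mor}$ denote total $\Hom$ complexes, so their $H^0$ consists of
the homotopy classes of chain maps.

A short exact sequence of complexes of projective modules splits in
each degree, and hence gives a distinguished triangle in $\sK$.
\end{Setup}

\begin{Remark}
\label{rmk:Verdier}
The subcategory $\Kb$ is thick.  Indeed, if $C$ is a direct summand in
$\sK$ of a bounded complex, then there is a map $h$ of degree $-1$ with
$1_C = dh + hd$ in all but finitely many degrees.  In those degrees
where the equation holds, $C$ is exact and $dh$ is a projection onto
the cycles.  So $C$ is the direct sum of a bounded and a contractible
complex.

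Verdier's calculus of fractions therefore gives the following; see
\cite[sec.\ 2.1]{N}.  A morphism of $\sK$ becomes invertible in
$\sK/\Kb$ if and only if its cone is in $\Kb$, and it becomes zero if
and only if it factors through an object of $\Kb$.  Each morphism of
$\sK/\Kb$ has the form $s^{-1}g$, where $g$ and $s$ are morphisms of
$\sK$ and the cone of $s$ is in $\Kb$.
\end{Remark}

\begin{Lemma}
\label{lem:vanishing}
Let $U$ and $C$ be complexes of projective modules with $U$ totally
acyclic.
\begin{enumerate}
  \item[(i)] If $C$ is right-bounded, then $\Hom_R(C,U)$ is exact.
  \item[(ii)] If $C$ is left-bounded, then $\Hom_R(U,C)$ is exact.
\end{enumerate}
\end{Lemma}

\begin{proof}
Up to suspension, we must write a chain map $f$ as
$f^i = dh^i + h^{i+1}d$.  In (i), take $h^i = 0$ for $i \gg 0$ and use
descending induction: $f^i - h^{i+1}d$ is a cycle in the exact complex
$\Hom_R(C^i,U)$, so it has the form $dh^i$.  In (ii), take $h^i = 0$
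for $i \ll 0$ and use ascending induction: $f^i - dh^i$ is a cycle in
the exact complex $\Hom_R(U,C^i)$, so it has the form $h^{i+1}d$.
\end{proof}

\begin{Remark}
\label{rmk:cycles}
We use the comparison theorem for complete resolutions in the
following classical form.  Over any ring, the functor $Z^1$ of cycles
in degree $1$ is a triangulated equivalence from the homotopy category
of totally acyclic complexes of projective modules to the stable
category of Gorenstein projective modules; see \cite[sec.\ 3]{CET}.

Now $\Mor$ is the module category of a triangular $2 \times 2$ matrix
ring over $R$.  So if $\sM$ denotes the homotopy category of totally
acyclic complexes of projective objects of $\Mor$, then
\[
  Z^1 : \sM \longrightarrow \underline{\GMor}
\]
is a triangulated equivalence.
\end{Remark}

\section{The symmetric Auslander category}
\label{sec:As}

This section defines $\As$ by means of tails, and checks that the
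result is the category of \cite[def.\ 2.1]{JK} whenever the latter is
defined.

\begin{Definition}
\label{def:As}
A complex $C$ of projective modules has a {\em totally acyclic
left-tail} if $C^{\leq m} = U^{\leq m}$ for some $m$ and some totally
acyclic complex $U$.  It has a {\em totally acyclic right-tail} if
$C^{>n} = V^{>n}$ for some $n$ and some totally acyclic complex $V$.

The {\em symmetric Auslander category} $\As$ is the full subcategory of
$\sK$ of objects isomorphic to a complex with both properties.
\end{Definition}

Clearly $\As$ contains $\Kb$ and is closed under $\Sigma^{\pm 1}$.

\begin{Lemma}
\label{lem:closed}
An object of $\sK$ which is isomorphic in $\sK/\Kb$ to an object of
$\As$ is itself in $\As$.
\end{Lemma}

\begin{proof}
By Remark \ref{rmk:Verdier}, it is enough to consider a distinguished
triangle $C \rightarrow C' \rightarrow B \rightarrow$ in $\sK$ with $B$
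bounded, and to show that $C$ is in $\As$ if and only if $C'$ is.  But
$C' \cong \Cone(\Sigma^{-1}B \rightarrow C)$ and
$C \cong \Sigma^{-1}\Cone(C' \rightarrow B)$, and these operations
change only finitely many terms.
\end{proof}

\begin{Remark}
\label{rmk:AB}
For the rest of this section, let $R$ be commutative noetherian with a
dualizing complex $D$, chosen to be a bounded complex of injective
modules.  The Auslander category $\sA$ and the Bass category $\sB$ are
subcategories of the derived category.  As in \cite{JK}, we embed them
in $\sK$ and $\sK(\Inj R)$ by taking K-projective and K-injective
resolutions, respectively.  We need three facts.
\begin{enumerate}
  \item[(a)] The functor $D \LTensor_R -$ restricts to an equivalence
  $\sA \rightarrow \sB$; see \cite[sec.\ 3]{AF}.
  \item[(b)] The objects of $\sA$ are the complexes of finite
  Gorenstein projective dimension.  That is, up to isomorphism, they
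  are the right-bounded complexes in $\sK$ with a totally acyclic
  left-tail; see \cite[sec.\ 3 and thm.\ 4.1]{CFH}.
  \item[(c)] The functor $T = D \otimes_R -$ is a triangulated
  equivalence $\sK \rightarrow \sK(\Inj R)$, and it sends totally
  acyclic complexes to exact complexes; see \cite[thm.\ 4.2 and prop.\
  5.9(1)]{IK}.
\end{enumerate}
Let $S$ be a quasi-inverse of $T$.  The category of
\cite[def.\ 2.1]{JK} is $S(\sB) * \sA$, whose objects are the middle
terms of distinguished triangles
$SB \rightarrow C \rightarrow A \rightarrow$ with $B$ in $\sB$ and $A$
in $\sA$.  The next statement is indicated in \cite[rmk.\ 2.2]{JK}; we
supply a proof.
\end{Remark}

\begin{Proposition}
\label{pro:comparison}
In the situation of Remark \ref{rmk:AB}, we have $\As = S(\sB) * \sA$.
\end{Proposition}

\begin{proof}
Consider a distinguished triangle
\begin{equation}
\label{equ:ALW}
  A \longrightarrow L \longrightarrow W \longrightarrow
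\end{equation}
in $\sK$ with $A$ in $\sA$, with $L$ left-bounded, and with $W$ totally
acyclic.  By (c), the morphism $TA \rightarrow TL$ is a
quasi-isomorphism to a left-bounded complex of injective modules.
Hence $TL$ is the object $B$ of $\sB$ which corresponds to $A$ under
(a), and $L \cong SB$.

``$\subseteq$'': Let $C$ have totally acyclic tails, with
$C^{>n} = V^{>n}$ as in Definition \ref{def:As}.  By (b), the triangle
$\Sigma^{-1}V^{\leq n} \rightarrow V^{>n} \rightarrow V \rightarrow$
has the form \eqref{equ:ALW}, so $C^{>n}$ is in $S(\sB)$.  Also
$C^{\leq n}$ is in $\sA$ by (b).  Hence $C$ is in $S(\sB) * \sA$.

``$\supseteq$'': Let $B$ be in $\sB$.  By (a) and (b), it corresponds
to a right-bounded complex $A$ with $A^{\leq m} = U^{\leq m}$ for some
$m$ and some totally acyclic $U$.  As each $\Hom_R(U,A^i)$ is exact,
the identity in degrees $\leq m$ extends, one degree at a time, to a
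chain map $u : U \rightarrow A$.  The cone of $u^{\leq m}$ is
contractible, so $\Cone(u)$ is isomorphic in $\sK$ to
$L = \Cone(u^{>m})$.  This gives a triangle \eqref{equ:ALW} with
$W = \Sigma U$.  Hence $SB$ is isomorphic to $L$, which is left-bounded
and has the right-tail of $\Sigma U$.

Each object of $S(\sB) * \sA$ is therefore isomorphic to the cone of a
chain map $\Sigma^{-1}A' \rightarrow L$ with $A'$ as in (b) and $L$ as
above.  This cone has the left-tail of $A'$ and the right-tail of $L$,
so it is in $\As$.
\end{proof}

\section{Complexes of homomorphisms}
\label{sec:pairs}

The ring $R$ is again arbitrary.  We construct a triangulated functor
$\sM \rightarrow \sK/\Kb$, compute its effect on morphisms, and deduce
Theorem A.

\begin{Definition}
A {\em pair} $\pi = (X \subseteq Y)$ is an inclusion of complexes such
that $X$, $Y$, and $N = Y/X$ are totally acyclic complexes of
projective $R$-modules.  For a second pair $\pi'$, the three complexes
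are denoted by $X'$, $Y'$, and $N'$.
\end{Definition}

\begin{Lemma}[{cf.\ \cite[lem.\ 3.5]{JK}}]
\label{lem:pairs}
Up to isomorphism of complexes, the objects of $\sM$ are the pairs.
\end{Lemma}

\begin{proof}
Let $P$ and $Q$ be projective modules.  The objects $(P = P)$ and
$(0 \rightarrow Q)$ of $\Mor$ are projective, since they represent
$\Hom_R(P,\mbox{source})$ and $\Hom_R(Q,\mbox{target})$.  Each object
is a quotient of some $(P = P) \oplus (0 \rightarrow Q)$.  A direct
summand of such a sum is an injection with projective source and
cokernel, so is again such a sum.  Hence a complex of projective
objects of $\Mor$ is an inclusion $\pi = (X \subseteq Y)$ where $X$,
$Y$, and $N = Y/X$ are complexes of projective modules.  Moreover,
\begin{align*}
  \Hom_{\Mor}(\pi,(P = P)) & \cong \Hom_R(Y,P), \\
  \Hom_{\Mor}(\pi,(0 \rightarrow Q)) & \cong \Hom_R(N,Q).
\end{align*}
As $0 \rightarrow X \rightarrow Y \rightarrow N \rightarrow 0$ splits
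in each degree, it follows that $\pi$ is totally acyclic if and only if
$X$, $Y$, and $N$ are.
\end{proof}

Thus $\Hom_{\Mor}(\pi,\pi')$ is the subcomplex of $\Hom_R(Y,Y')$ formed
by the maps which send $X$ into $X'$, and its $H^0$ is
$\Hom_{\sM}(\pi,\pi')$.

\begin{Definition}
For a pair $\pi$ and an integer $n$, set
\[
  F_n\pi = X + Y^{>n} \subseteq Y.
\]
On chain maps of pairs, $F_n$ acts by restriction.
\end{Definition}

The complex $F_n\pi$ has the left-tail of $X$ and the right-tail of
$Y$, so it is in $\As$.  Note that
\begin{equation}
\label{equ:quotients}
  F_n\pi / X = N^{>n}
  \quad \mbox{and} \quad
  Y / F_n\pi = N^{\leq n}.
\end{equation}
The inclusion $F_{n+1}\pi \subseteq F_n\pi$ becomes invertible in
$\sK/\Kb$, because its cokernel is the projective module $N^{n+1}$
placed in a single degree.

\begin{Proposition}
\label{pro:functor}
The operation $F_0$ induces a triangulated functor
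$F : \sM \rightarrow \sK/\Kb$.
\end{Proposition}

\begin{proof}
Let $f : \pi \rightarrow \pi'$ be a chain map of pairs, and let
$g : F_1\pi \rightarrow F_0\pi'$ be its restriction.  A null homotopy
of $f$ sends $X$ into $X'$ and $Y^{>1}$ into $(Y')^{>0}$, so it
restricts to a null homotopy of $g$.  In this case $F_0f$ is zero in
$\sK/\Kb$, since $F_1\pi \subseteq F_0\pi$ is invertible there.  So $F$
is a well defined additive functor.

Inspection of the terms gives equalities of complexes
\[
  F_0\Sigma\pi = \Sigma F_1\pi
  \quad \mbox{and} \quad
  F_0\Cone(f) = \Cone(g).
\]
By the first, the inclusion $F_1\pi \subseteq F_0\pi$ provides a
natural isomorphism $F\Sigma \cong \Sigma F$.  By the second, the same
inclusion identifies the mapping cone triangle of $g$ with the image
under $F$ of the mapping cone triangle of $f$.
\end{proof}

\begin{Remark}
\label{rmk:P}
Under the equivalence $Z^1$ of Remark \ref{rmk:cycles}, the functor $F$
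becomes a triangulated functor $\underline{P}$ on $\underline{\GMor}$.
It is the functor of \cite{IKM} and \cite{JK}, as we now check.

Their functor sends $\alpha : G \rightarrow H$ to the complex
$P_{\alpha}$ obtained by choosing totally acyclic complexes $X$ and $Y$
with $Z^1X = G$ and $Z^1Y = H$, and joining $X^{\leq 0}$ to $Y^{>0}$ by
the composite
$X^0 \twoheadrightarrow G \rightarrow H \hookrightarrow Y^1$.  A
morphism is lifted to each half separately.  Each lift is unique up to
homotopy, and the homotopies on the two halves combine to one on
$P_{\alpha}$, with zero component from degree $1$ to degree $0$.  So
the choices do not matter, and for $\alpha = Z^1\pi$ we may use the two
complexes in the pair $\pi$.  Then $P_{\alpha} = F_0\pi$, and $F_0f$ is
a lift of $Z^1f$.
\end{Remark}

The following lemma is the main step.

\begin{Lemma}
\label{lem:key}
For pairs $\pi$, $\pi'$ and each $n \geq 1$, restriction gives a
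bijection
\[
  \Hom_{\sM}(\pi,\pi') \longrightarrow \Hom_{\sK}(F_n\pi,F_0\pi').
\]
\end{Lemma}

\begin{proof}
Let $E$ be the subcomplex of $\Hom_R(Y,Y')$ formed by the maps which
send $X$ into $F_0\pi'$.  Such a map induces a map from $X$ to
$F_0\pi'/X'$.  By \eqref{equ:quotients} we get a sequence of complexes
\[
  0 \rightarrow \Hom_{\Mor}(\pi,\pi') \rightarrow E
  \rightarrow \Hom_R(X,(N')^{>0}) \rightarrow 0.
\]
It is exact because $X \subseteq Y$ and $X' \subseteq F_0\pi'$ split in
each degree.  The last term is an exact complex by Lemma
\ref{lem:vanishing}(ii), so $\Hom_{\sM}(\pi,\pi') \rightarrow H^0E$ is
bijective.

Since $n \geq 1$, an element of $E$ of degree $\geq -1$ sends $Y^{>n}$
into $(Y')^{>0}$, and hence sends $F_n\pi$ into $F_0\pi'$.  So in
degrees $\geq -1$, restriction to $F_n\pi$ gives a sequence
\[
  0 \rightarrow \Hom_R(N^{\leq n},Y') \rightarrow E
  \rightarrow \Hom_R(F_n\pi,F_0\pi') \rightarrow 0
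\]
which is compatible with the differentials.  It is exact by
\eqref{equ:quotients}, because $F_n\pi$ contains $X$ and
$F_n\pi \subseteq Y$ splits in each degree.  Discarding the degrees
$< -1$ of a complex affects neither $H^0$ nor $H^1$, and for the first
term these groups vanish by Lemma \ref{lem:vanishing}(i).  So
$H^0E \rightarrow \Hom_{\sK}(F_n\pi,F_0\pi')$ is bijective too.
\end{proof}

\begin{Lemma}
\label{lem:limit}
For a pair $\pi$ and an object $C$ of $\sK$, the inclusions
$F_0\pi \supseteq F_1\pi \supseteq \cdots$ induce a bijection
\[
  \varinjlim_n \Hom_{\sK}(F_n\pi,C)
  \longrightarrow \Hom_{\sK/\Kb}(F_0\pi,C).
\]
\end{Lemma}

\begin{proof}
Let $B$ be a bounded complex in $\sK$.  Since $F_n\pi$ agrees with $X$
in degrees $\leq n$, Lemma \ref{lem:vanishing}(ii) gives
\begin{equation}
\label{equ:orthogonal}
  \Hom_{\sK}(F_n\pi,B) = \Hom_{\sK}(X,B) = 0
  \quad \mbox{for } n \gg 0.
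\end{equation}

If a morphism $F_m\pi \rightarrow C$ becomes zero in $\sK/\Kb$, then it
factors through a bounded complex.  By \eqref{equ:orthogonal}, its
restriction to $F_n\pi$ is zero in $\sK$ for $n \gg 0$.  This proves
injectivity.

A morphism in $\sK/\Kb$ is a fraction
$F_0\pi \stackrel{g}{\rightarrow} C' \stackrel{s}{\leftarrow} C$ with
$\Cone(s)$ in $\Kb$.  For $n \gg 0$, the composite
$F_n\pi \rightarrow C' \rightarrow \Cone(s)$ is zero by
\eqref{equ:orthogonal}.  So the restriction of $g$ to $F_n\pi$ equals
$st$ for some $t : F_n\pi \rightarrow C$ in $\sK$, and $t$ is sent to
$s^{-1}g$.  This proves surjectivity.
\end{proof}

\begin{Theorem}
\label{thm:main}
The subcategory $\As$ of $\sK$ is triangulated, and
\[
  \underline{P} : \underline{\GMor} \longrightarrow \As/\Kb
\]
is a triangulated equivalence.
\end{Theorem}

\begin{proof}
The map which $F$ induces on morphisms is the composite
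\[
  \Hom_{\sM}(\pi,\pi')
  \rightarrow \varinjlim_n \Hom_{\sK}(F_n\pi,F_0\pi')
  \rightarrow \Hom_{\sK/\Kb}(F\pi,F\pi'),
\]
so $F$ is fully faithful by Lemmas \ref{lem:key} and \ref{lem:limit}.
By Proposition \ref{pro:functor}, its essential image $\sI$ is hence a
triangulated subcategory of $\sK/\Kb$.  Each object of $\sI$ is in
$\As$ by Lemma \ref{lem:closed}.

Conversely, for each totally acyclic complex $U$ and each $n$, the
category $\sI$ contains
\[
  U = F_0(U \subseteq U)
  \quad \mbox{and} \quad
  U^{>n} = F_n(0 \subseteq U),
\]
and therefore also $U^{\leq n}$.  Let $C$ be a complex with totally
acyclic tails.  For $m \ll 0 \ll n$ it follows that $C^{\leq m}$ and
$C^{>n}$ are in $\sI$.  But $C^{>m} \cong C^{>n}$ in $\sK/\Kb$, so the
triangle $C^{>m} \rightarrow C \rightarrow C^{\leq m} \rightarrow$
shows that $C$ is in $\sI$.

Thus $\As$ is the preimage of $\sI$ in $\sK$, and so it is
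triangulated.  By Lemma \ref{lem:closed}, the fractions between objects
of $\As$, and the equivalences between such fractions, involve only
objects of $\As$.  Hence $\As/\Kb = \sI$, and
$F : \sM \rightarrow \As/\Kb$ is a triangulated equivalence.  By
Remarks \ref{rmk:cycles} and \ref{rmk:P}, so is $\underline{P}$.
\end{proof}

\end{document}
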